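\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\qform}[1]{\langle #1\rangle}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gal}{Gal}
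\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Groups of types $\tB$ and $\tC$ over finitely generated fields]{Maximal
tori and weak commensurability in groups of types $\tB$ and $\tC$ over finitely
generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garibaldi and Rapinchuk determined when absolutely almost simple groups of
types $\tB_\ell$ and $\tC_\ell$, $\ell\ge3$, over a global field have the same
maximal tori. We solve this problem over every infinite finitely generated field
of characteristic $\ne2$: apart from their ``twins'' over number fields, only the
split groups occur. In characteristic zero and transcendence degree at least
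$2$, we also determine when the groups of points over large subrings are weakly
commensurable. One of our tools is a Hilbert irreducibility theorem for Brauer
classes. It also shows that, in Kronecker dimension at least $3$, a quaternion
division algebra is determined by its maximal subfields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main results}

We pursue two connected aims. One is to decide when groups of types $\tB_\ell$
and $\tC_\ell$ over a finitely generated field have the same maximal tori. The
other is to decide when the higher-dimensional analogues of their
$S$-arithmetic subgroups are weakly commensurable.

Both questions originate in the work of Prasad and Rapinchuk \cite{PR}, who
showed that the maximal tori, or the weak commensurability class of a
Zariski-dense subgroup, determine the type of an absolutely almost simple group
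up to interchanging $\tB_\ell$ and $\tC_\ell$. Over number fields, this remaining
ambiguity was analyzed by Garibaldi and Rapinchuk \cite{GR} by means of the
following notion.

\begin{defn}[\cite{GR}]
Groups of types $\tB_\ell$ and $\tC_\ell$ over a number field are \emph{twins}
if every completion of the field either splits both or leaves both anisotropic.
\end{defn}

For $\ell\ge3$, being twins is equivalent to having the same isogeny classes of
maximal tori \cite[Th.~1.4]{GR}, and it is also the criterion for Zariski-dense
$S$-arithmetic subgroups to be weakly commensurable \cite[Th.~1.2]{GR}. Over a
global field of odd characteristic, only the split groups have the same tori
\cite[\S5]{GR}. Later work over finitely generated fields has related maximal
tori to good reduction \cite{CRR} and has produced finiteness theorems, most
recently in \cite{Ra}. To our knowledge, however, the pairs of types $\tB$ and
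$\tC$ with the same tori have not been classified over such fields beyond the
global case. Our main result does this.

\begin{thm}\label{T:main}
Let $K$ be an infinite finitely generated field of characteristic $\ne2$, and
let $G_1$ and $G_2$ be absolutely almost simple $K$-groups of types $\tB_\ell$
and $\tC_\ell$, where $\ell\ge3$.
\begin{enumerate}
\item $G_1$ and $G_2$ have the same isogeny classes of maximal $K$-tori if and
only if either both are split, or $K$ is a number field and they are twins.
\item They have the same isomorphism classes of maximal $K$-tori if and only if,
in addition, $G_1$ is adjoint and $G_2$ is simply connected.
\end{enumerate}
\end{thm}

The proof is completed in \S\ref{S:proof}. Recall that the \emph{Kronecker
dimension} $\dim K$ is the transcendence degree of $K$ over its prime field,
increased by $1$ in characteristic zero. Thus \cite{GR} treats $\dim K=1$. There
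the necessary conditions are found by passing to completions. When $\dim K\ge2$
this cannot suffice, because a nonzero Brauer class may vanish at every
divisorial completion, and we need obstructions of a global nature.

If $\dim K\ge3$, it is enough to compare the tori in one direction, and only the
generic ones (see \S\ref{S:tori}).

\begin{thm}\label{T:one}
In the situation of Theorem \ref{T:main}, assume that $\dim K\ge3$. The following
are equivalent:
\begin{enumerate}
\item every maximal $K$-torus of $G_1$ is isogenous to a maximal $K$-torus of
$G_2$;
\item every generic maximal $K$-torus of $G_1$ is isogenous to a maximal
$K$-torus of $G_2$;
\item $G_2$ is split.
\end{enumerate}
\end{thm}

We come to weak commensurability, whose definition is recalled in \S\ref{S:WC}.
Fix faithful $K$-representations $G_i\subset\GL_{n_i}$, and put
$G_i(R)=G_i(K)\cap\GL_{n_i}(R)$ for a subring $R\subset K$. When $K$ is a number
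field and $R$ is a ring of $S$-integers, these are the $S$-arithmetic groups
of \cite{GR}.

\begin{thm}\label{T:WC}
In the situation of Theorem \ref{T:main}, assume that $K$ has characteristic zero
and transcendence degree at least $2$. There is a finitely generated subring
$R_0\subset K$ with the following property. Let $R\supset R_0$ be a subring that
is integrally closed in $K$, possibly $K$ itself, and let
$\Gamma_i\subset G_i(K)$ be commensurable with $G_i(R)$. Then $\Gamma_1$ and
$\Gamma_2$ are weakly commensurable if and only if $G_1$ and $G_2$ are both split.
\end{thm}

We do not know whether Theorems \ref{T:one} and \ref{T:WC} hold for $\dim K=2$.
Our proof of Theorem \ref{T:main} in that dimension uses reducible tori, about
which weak commensurability says too little.

\subsection*{Specialization of Brauer classes}
For $\dim K\ge3$ the global obstruction comes from Theorem \ref{T:Hilb}: a nonzero
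Brauer class on a cover of affine space stays nonzero on the fiber over some
rational point. For classes on the affine line itself, this is due to Fein,
Saltman and Schacher \cite{FSS}. Krashen, Lieblich and Shin \cite{KLS} treat
arbitrary varieties over fields of transcendence degree at least $3$ over a
perfect field, but the closed points they find have no prescribed degree. We
need control of both the degree and the Galois group, and we need transcendence
degree $2$ over $\Q$. Theorem \ref{T:Hilb} has the following further consequence.

\begin{cor}\label{C:genus}
Let $K$ be a finitely generated field of characteristic $\ne2$ with $\dim K\ge3$.
Let $D$ and $D'$ be central division $K$-algebras of degrees prime to the
characteristic. If every maximal subfield of $D$ splits $D'$, then $[D']$ is a
multiple of $[D]$ in $\Br(K)$. In particular, quaternion division $K$-algebras
with the same maximal subfields are isomorphic.
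\end{cor}

The last assertion answers \cite[Question 8.8]{RR} for these fields; that question
is recorded as open in \cite{Ti}. The idea of testing on the generic maximal
subfield appears in \cite[Th.~1.5]{CRR}, where a similar conclusion is reached
after adjoining variables to $K$.

For $\dim K=2$ we use Kato's Hasse principle (\S\ref{S:two}). It leaves the
analogues of nonsplit twins over formally real fields, and these are excluded
by a reciprocity argument (\S\ref{S:real}).

\subsection*{Notation}
Throughout, $K$ is an infinite finitely generated field of characteristic
$\ne2$; such a field is Hilbertian. We write $\Gal(K)$ for its absolute Galois
group. The group $G_1$ is isogenous to $\SO(q)$ for a quadratic space $(V,q)$ of
dimension $2\ell+1$, and $G_2$ is isogenous to $\Sp(A,\tau)$ for a central simple
algebra $A$ of degree $2\ell$ with a symplectic involution. Then $G_1$ is split
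if and only if $q$ is \emph{split}, i.e., has Witt index $\ell$, and $G_2$ is split
if and only if $A$ is. When only isogeny classes of tori matter, we take
$G_1=\SO(q)$ and $G_2=\Sp(A,\tau)$. The even Clifford algebra of $q$ is $C_0(q)$.

A regular integral scheme of finite type over $\Z$, or over a finitely generated
field, has finitely generated Picard group \cite{Kahn}. Hence all its
sufficiently small open subschemes have trivial Picard group.

\section{Isogeny classes of tori and \'etale algebras}\label{S:tori}

\subsection*{Description of the tori}
Consider an \'etale $K$-algebra $E$ of dimension $2\ell$ with an involution
$\sigma$ acting freely on $\Hom_K(E,K^{\mathrm{sep}})$. Let $T(E)$ be the torus
defined by $z\sigma(z)=1$, and let $X(E)$ be its character group tensored with
$\Q$. There is a basis $e_1,\dots,e_\ell$ of $X(E)$ such that
$\{\pm e_i\}$ is the Galois set $\Hom_K(E,K^{\mathrm{sep}})$. So $\Gal(K)$ acts
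through the group $W_\ell$ of signed permutations. We call $E$ and $T(E)$
\emph{generic} if the image is all of $W_\ell$; then $X(E)$ is irreducible. Two
such tori are isogenous if and only if the representations $X(E)$ are isomorphic.
We use the following facts from \cite[\S2]{GR}.
\begin{itemize}
\item The maximal $K$-tori of $\SO(q)$ are the $T(E)$ for which
$(E,\sigma)\times(K,\mathrm{id})$ embeds in $\End(V)$ with its adjoint involution.
\item The maximal $K$-tori of $\Sp(A,\tau)$ are the $T(E)$ for which $(E,\sigma)$
embeds in $(A,\tau)$. Such an $E$ is a maximal \'etale subalgebra, so each of its
field factors splits $A$. If $A$ is split, every $(E,\sigma)$ embeds.
\end{itemize}

Let $U\subset\mathfrak{so}(q)$ be the open set of elements $x$ whose characteristic
polynomial $tP_x(t)$ is separable. The centralizer of $x\in U(K)$ is $T(E_x)$, where
$E_x=K[t]/(P_x)$ and $\sigma(t)=-t$. We have finite \'etale covers
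\begin{equation}\label{E:univ}
Y'\longrightarrow Y\longrightarrow U,
\end{equation}
where $Y$ parametrizes the roots of $P_x$, and $Y'$ parametrizes the tuples
$(\lambda_1,\dots,\lambda_\ell)$ with $P_x=\prod(t^2-\lambda_i^2)$. The cover
$Y'\to U$ is Galois with group $W_\ell$. Over the algebraic closure, $Y'$ is the
image of the product of $\SO(q)$ with an open subset of a Cartan subalgebra, so it
is geometrically connected. By Hilbert's irreducibility theorem, $\SO(q)$ therefore
has maximal $K$-tori that are generic over any given finite separable extension
of $K$. This holds for every form of odd dimension.

The next lemma is a version of \cite[Lemma 4.3]{PR} and \cite[Prop.~6.5]{GR}.

\begin{lem}\label{L:rigid}
Let $\ell\ge3$, let $E$ be generic, and let $\phi\colon X(E')\to X(E)$ be an
isomorphism of Galois representations. Then $\phi(\{\pm e'_i\})=\{\pm ce_i\}$ for
some $c\in\Q^\times$. In particular, $E'\simeq E$.
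\end{lem}

\begin{proof}
Identify the two spaces by $\phi$. The group $W_\ell$ preserves $\{\pm e'_i\}$, so
by comparing orders it is the group of all signed permutations of the $e'_i$.
The sign changes of the individual $e'_i$ thus form a conjugacy class of $\ell$
reflections in $W_\ell$. The two classes of reflections in $W_\ell$ have sizes
$\ell$ and $\ell(\ell-1)>\ell$. Hence the lines $\Q e'_i$ are the lines $\Q e_i$,
and the claim follows from the transitivity of $W_\ell$ on $\{\pm e_i\}$.
\end{proof}

\subsection*{Quadratic extensions}
In the following statement, $d$ is allowed to be a square.

\begin{prop}\label{P:quad}
Assume that $G_1$ and $G_2$ have the same isogeny classes of maximal $K$-tori,
with $\ell\ge3$. Let $d\in K^\times$ and $L=K(\sqrt d)$.
\begin{enumerate}
\item If $q_L$ is isotropic, then $L$ splits $A$. In particular, $A$ is Brauer
equivalent to a quaternion algebra $D$.
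\item If $L$ splits $A$, then $q_L$ is split.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $q$ is isotropic over $K$, we may replace $d$ by $1$. So in all cases we can
write $q=\qform{c,-cd}\perp q'$. Choose a maximal $K$-torus $T'$ of $\SO(q')$ that is
generic over $L$. The rational character space of $\SO(\qform{c,-cd})\times T'$ is
$\chi\oplus\rho$, where $\chi$ is the character of $L/K$ and $\rho$ is irreducible of
dimension $\ell-1\ge2$. Some $g\in\Gal(K)$ has $\chi(g)=1$ and $\rho(g)=-1$. By
assumption, $\chi\oplus\rho\simeq X(E)$ for some $E\subset A$.

Suppose that $\Gal(K)$ permutes the lines $\Q e_i$ transitively. Then the
coordinates of a vector spanning $\chi$ have equal absolute values, so after
changing signs we may take this vector to be $\sum e_i$. As $g$ fixes it, $g$ permutes
the $e_i$ and has nonnegative trace. But its trace is $2-\ell<0$.

So there are two orbits of lines, and one of them is a single line with
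character $\chi$. Hence $K[t]/(t^2-d)$ is a factor of $E$, and $L$ splits $A$. The last
assertion follows because $q$ becomes isotropic over some extension of degree at
most $2$.

(2) It suffices to find a maximal $K$-torus of $G_2$ that splits over $L$, since
$G_1$ then has one too. This is clear if $A$ is split. Otherwise $A=M_\ell(D)$ with
$L\subset D$, and $\tau$ is adjoint to a diagonal hermitian form with coefficients
in $K$. The diagonal subalgebra $L^\ell$ gives the required torus.
\end{proof}

\section{Hilbert's irreducibility theorem for Brauer classes}\label{S:Hilb}

This section is devoted to the following result.

\begin{thm}\label{T:Hilb}
Assume that $\dim K\ge3$. Let $U\subset\A^n_K$ be dense and open, and let
$Y'\to Y\to U$ be finite \'etale covers with $Y'$ geometrically connected. Let
$\alpha\in\Br(Y)$ be nonzero, of order prime to the characteristic. Then there is
$x\in U(K)$ such that the fiber $Y'_x$ is connected and $\alpha$ is nonzero on $Y_x$.
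\end{thm}

We will view $K$ as the function field of a surface, and $Y_x$ as the generic
point of a linear section of a model of $Y$. Restriction to hyperplane sections
is also the method of \cite{KLS}. As our sections are surfaces, we need a
statement of Noether--Lefschetz type. Such statements were used by
Colliot-Th\'el\`ene \cite{CT} to keep a Brauer class nonzero on real double planes.

We quote two theorems. Let $k$ be an infinite finitely generated field of
characteristic $\ne2$, and let $r$ be a prime invertible in $k$.
\begin{enumerate}
\item[(NS)] Let $S$ be a dense open subset of an affine space over $k$, with generic
point $\eta$, and let $Z\to S$ be smooth and projective. There is $s\in S(k)$ such
that $\Gal(k)$, acting through $s$, has the same image as $\pi_1(S)$ in
$\GL(H^2(Z_{\bar\eta},\Q_r(1)))$ \cite[\S10.6]{Se}. For every such $s$, the
specialization map $\NS(Z_{\bar\eta})\otimes\Q\to\NS(Z_{\bar s})\otimes\Q$ is bijective.
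This is due to Andr\'e \cite[Th.~5.2]{An} in characteristic zero and to Ambrosi
in positive characteristic; see \cite[\S\S1.4--1.5]{Am} for both.
\item[(Is)] Abelian varieties over $k$ with isomorphic rational $r$-adic Tate
modules are $k$-isogenous (Faltings \cite{Fa}, Zarhin \cite{Za}).
\end{enumerate}

\begin{lem}\label{L:Pic}
Let $Z\to S$ be as in \textup{(NS)}, with geometrically connected fibers. Assume
that $\Gal(k(S))$ acts on $H^1(Z_{\bar\eta},\Q_r)$ through $\Gal(k)$. Then there is
$s\in S(k)$ such that $\Pic(Z)\to\Pic(Z_s)$ has torsion cokernel.
\end{lem}

\begin{proof}
We may shrink $S$, since $Z$ is regular. So we may assume that the abelian variety
$(\Pic^0_{Z_\eta})_{\mathrm{red}}$ extends to a closed abelian subscheme $\cA$ of the
Picard scheme $\Pic_{Z/S}$. As the first Betti number of the fibers is constant,
$\cA_s=(\Pic^0_{Z_s})_{\mathrm{red}}$ for all $s$. Choose $s$ as in (NS).

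By hypothesis, $\pi_1(S)$ acts on the rational Tate module of $\cA$ through
$\Gal(k)$. Hence $\cA_\eta$ and $\cA_s\times_k k(S)$ have isomorphic rational Tate
modules. By (Is) over $k(S)$, there is an isogeny from the second to the first,
and it extends to an isogeny $\cA_s\times_kS\to\cA$ because $S$ is regular. Its
fiber at $s$ is an isogeny of $\cA_s$ to itself. Looking at the images of constant
sections, we see that $\cA(S)\to\cA_s(k)$ has torsion cokernel.

Now let $M\in\Pic(Z_s)$. Its class in $\NS(Z_{\bar s})\otimes\Q$ is fixed by $\Gal(k)$.
By the choice of $s$, it is the specialization of a class in
$\NS(Z_{\bar\eta})\otimes\Q$ fixed by $\pi_1(S)$. Taking a norm, we represent a multiple
of the latter by a line bundle on $Z_\eta$, which extends to $Z$. So, replacing $M$
by a power and changing it by an element of $\Pic(Z)$, we may assume that $M$
defines a point of $\cA_s(k)$. A multiple of this point extends to a section of
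$\Pic_{Z/S}$. The obstruction to representing this section by a line bundle lies
in the torsion group $\Br(S)$. Hence a power of $M$ comes from $\Pic(Z)$.
\end{proof}

The next lemma is the weak Lefschetz theorem in a form due to Deligne
(see \cite{Katz}); we recall the proof.

\begin{lem}\label{L:Lef}
Let $X$ be a smooth affine variety of pure dimension $d$ over an algebraically
closed field in which $r$ is invertible, and let $j\colon X\to\PP^N$ be quasi-finite.
Let $H$ be the geometric generic hyperplane. Then
$H^i(X,\Z/r)\to H^i(X\times_{\PP^N}H,\Z/r)$ is bijective for $i<d-1$ and injective
for $i=d-1$.
\end{lem}

\begin{proof}
As $j$ is affine and quasi-finite, $F=Rj_*(\Z/r)[d]$ is perverse \cite[4.1.3]{BBD}.
Extend scalars to the field of definition of $H$; this does not change
cohomology. Artin's vanishing theorem \cite[\S4.1]{BBD} gives
$H^i_c(\PP^N\setminus H,F)=0$ for $i<0$. So $H^i(\PP^N,F)\to H^i(H,F|_H)$ is bijective for
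$i<-1$ and injective for $i=-1$. The universal hyperplane is smooth over $\PP^N$,
so by smooth base change $H^i(H,F|_H)=H^{i+d}(X\times_{\PP^N}H,\Z/r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Hilb}]
Replacing $\alpha$ by a multiple, we assume that its order is a prime $r$. Omit two
elements from a separating transcendence basis of $K$, and let $k$ be the algebraic
closure in $K$ of the field generated by the others. Since $\dim K\ge3$, the field
$k$ is infinite. Moreover, $K=k(B)$ for a smooth geometrically connected closed
surface $B\subset\A^N_k$.

Spread out the given covers to finite \'etale covers $\cY'\to\cY\to\cU$ of a dense
affine open set $\cU\subset B\times\A^n$. These varieties are geometrically connected
over $k$. Shrinking $\cU$, we arrange that $\alpha\in\Br(\cY)$ and $\Pic(\cY)=0$.

Let $S$ be the space of systems of $n$ affine-linear equations on $\A^N\times\A^n$
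whose matrix of coefficients of the last $n$ variables is invertible. It is open
in an affine space over $k$. For $s\in S(k)$, the solutions of $s$ in $B\times\A^n$ form
the graph of a map $B\to\A^n$, which we regard as a point $x(s)\in K^n$. Let
$\cY_S\subset\cY\times S$ be defined by the universal system, and define $\cY'_S$
likewise. Both are \'etale over $B\times S$. Solving for the constant terms identifies
$\cY_S$ with an open subset of the product of $\cY$ with an affine space. Hence
\begin{equation}\label{E:Pic0}
\Pic(\cY_S)=0.
\end{equation}

\emph{Step 1: cohomology of the fibers.}
Apply Lemma \ref{L:Lef} $n$ times, starting from $\cY$, which has dimension $n+2$.
The intermediate sections are smooth, being \'etale over products of $B$ with
affine spaces. For the geometric generic point $\bar s$ of $S$, we find that
\[
H^i(\cY_{\bar k},\Z/r)\longrightarrow H^i(\cY_{\bar s},\Z/r)
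\]
is bijective for $i\le1$ and injective for $i=2$. The same holds for $\cY'$. By
constructibility and generic base change, we may shrink $S$ so that these
statements hold at all its geometric points.

Let $s\in S(k)$. The case $i=0$ shows that the smooth surfaces $\cY_s$ and $\cY'_s$ are
nonempty and connected. Therefore $x(s)\in U(K)$, and $Y_{x(s)}$ and $Y'_{x(s)}$ are their
generic points. Next, the cone of
$R\Gamma(\cY_{\bar k},\mu_{r^m})\to R\Gamma(\cY_{\bar s},\mu_{r^m})$ has no cohomology in degrees
$\le1$. We have just seen this for $m=1$, and it follows for all $m$ by d\'evissage.
Taking Galois cohomology and passing to the limit, we conclude that
\begin{equation}\label{E:inj}
H^2(\cY,\mu_{r^\infty})\longrightarrow H^2(\cY_s,\mu_{r^\infty})\quad\text{is injective.}
\end{equation}

\emph{Step 2: there is $s\in S(k)$ with $\Pic(\cY_s)$ torsion.}
By resolution of singularities for surfaces, $\cY_\eta$ has a smooth projective
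compactification over a finite purely inseparable extension of $k(S)$. So, after
shrinking $S$, there is a smooth projective $Z\to S$ containing $\varphi^*\cY_S$ as a
fiberwise dense open subscheme. Here $\varphi\colon S\to S$ is the identity in
characteristic zero, and a power of the absolute Frobenius otherwise.

The map $\varphi^*\cY_S\to\cY_S$ is a finite universal homeomorphism, as are the induced
maps of fibers. Such maps change neither \'etale cohomology nor $\Pic\otimes\Q$, and
$\varphi$ induces the identity on Galois groups. Thus there are equivariant maps
\[
H^1(Z_{\bar\eta},\Q_r)\hookrightarrow H^1(\cY_{\bar\eta},\Q_r)\simeq H^1(\cY_{\bar k},\Q_r),
\]
and Lemma \ref{L:Pic} applies. For the resulting point $s$, the composite
\[
\Pic(Z)\otimes\Q\longrightarrow\Pic(Z_s)\otimes\Q\longrightarrow
\Pic((\varphi^*\cY_S)_s)\otimes\Q=\Pic(\cY_s)\otimes\Q
\]
is surjective. It factors through $\Pic(\varphi^*\cY_S)\otimes\Q$, which is zero by
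\eqref{E:Pic0}.

\emph{Step 3: conclusion.}
Take $s$ as in Step 2, and lift $\alpha$ to $H^2(\cY,\mu_{r^\infty})$. By \eqref{E:inj}, the
lift has nonzero restriction to $\cY_s$. The kernel of
$H^2(\cY_s,\mu_{r^\infty})\to\Br(\cY_s)$ is $\Pic(\cY_s)\otimes\Q_r/\Z_r=0$. So $\alpha$ is nonzero
on $\cY_s$. Since $\cY_s$ is regular, $\alpha$ is nonzero at its generic point $Y_{x(s)}$.
\end{proof}

\section{Quaternion algebras over real function fields}\label{S:real}

Over a number field, a quaternion algebra ramified only at real places is split
by every totally imaginary quadratic extension. This is what makes nonsplit twins
possible. We show that nothing similar happens in transcendence degree one.

\begin{prop}\label{P:real}
Let $K$ be a function field in one variable over a number field, and let
$D=(a,b)$ be a quaternion $K$-algebra that is nonsplit over some real closure of
$K$. There is a totally positive $f\in K^\times$ such that $K(\sqrt{-f})$ does not
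split $D$.
\end{prop}

The argument is modeled on the selectivity of quadratic orders in quaternion
algebras over number fields \cite{CF}. We apply it along a suitable curve on a
model of $K$, supplied by the following theorem of Moret-Bailly
\cite[Th.~1.3]{MB}.
\begin{enumerate}
\item[(MB)] Let $k$ be a number field, $\Sigma$ a finite set of places containing the
archimedean ones, $O_\Sigma$ the ring of $\Sigma$-integers, and $v_0\in\Sigma$. Let
$X\to\Spec O_\Sigma$ be smooth, affine and surjective, with geometrically irreducible
generic fiber. For each $v\in\Sigma\setminus\{v_0\}$, let $L_v/k_v$ be a finite Galois
extension and $\Omega_v\subset X(L_v)$ a nonempty Galois-stable open set. Then $X$ has
an integral closed subscheme, finite and surjective over $\Spec O_\Sigma$, all of whose
$\bar k_v$-points lie in $\Omega_v$, for every $v\in\Sigma\setminus\{v_0\}$.
\end{enumerate}
We also need an elementary fact about lattices.

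\begin{lem}\label{L:latt}
Let $F$ be a nondyadic nonarchimedean local field in which $-1$ is not a square,
with normalized valuation $u$ and valuation ring $O$. Let $j\in M_2(F)$ satisfy
$j^2=-1$. Suppose that $\beta\in\GL_2(F)$ and $c\in F^\times$ are such that
$\beta^{-1}(cj)\beta$ lies in $M_2(O)$ and has nonzero reduction. Then the parity of
$u(\det\beta)+u(c)$ depends only on $j$.
\end{lem}

\begin{proof}
Identify $F^2$ with the unramified quadratic extension $L=F(j)$, and let
$\Lambda=\beta O^2$. If $\lambda\in\Lambda$ has least valuation, then $\lambda^{-1}\Lambda$ contains $1$
and lies in $O_L=O+Oj$. So it is a ring $O+Oc'j$ with $c'\in O\setminus\{0\}$. The
hypothesis says that $u(c)=u(c')$. Thus the determinant of a basis of $\Lambda$,
relative to the basis $1,j$, has valuation $u(c)+u(N_{L/F}\lambda)\equiv u(c)\pmod 2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:real}]
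\emph{Step 1: a curve on a model.}
Let $k$ be the algebraic closure of $\Q$ in $K$. Choose $\Sigma$ and a smooth
$O_\Sigma$-algebra $R$ with fraction field $K$, such that $R$ is a unique factorization
domain and $2,a,b\in R^\times$. The ring $R$ is regular of dimension $2$. Enlarging $\Sigma$, we
assume that $X=\Spec R$ surjects onto $\Spec O_\Sigma$, and that $\Sigma$ contains a finite
place $v_0$ with $\sqrt{-1}\in k_{v_0}$. By the Artin--Lang theorem, there are a real
place $v_1$ and a point of $X(k_{v_1})$ at which $a,b<0$. Let $J$ be its connected
component. Then $a,b<0$ on all of $J$.

Put $L_{v_1}=\R$ and $\Omega_{v_1}=J$. For $v\in\Sigma\setminus\{v_0,v_1\}$, choose $L_v$ containing
$\sqrt{-1}$ with $X(L_v)\ne\emptyset$. Let $\Omega_v$ consist of the points of $X(L_v)$ that
are defined over no smaller extension of $k_v$; this is a dense open subset. Now (MB)
gives a prime ideal $(g)\subset R$ such that $R/(g)$ is finite over $O_\Sigma$. Let $\kappa$ be
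its fraction field, and denote images in $\kappa$ by a bar. By construction, $-1$ is a
square at every place of $\kappa$ above $\Sigma\setminus\{v_1\}$. The real places of $\kappa$ are
exactly those above $v_1$, and each of them gives a point of $J$.

Call a finite place $u$ of $\kappa$ \emph{inert} if $-1$ is not a square in $\kappa_u$. Such
a place does not lie above $\Sigma$, so it is nondyadic. Hilbert reciprocity for the
symbol $(-1,c)$, where $c\in\kappa^\times$, reads
\begin{equation}\label{E:rec}
\#\{\text{real places at which }c<0\}\equiv\sum_{u\ \mathrm{inert}}u(c)\pmod 2.
\end{equation}
Taking $c=-1$, we see that the number of real places of $\kappa$ is even.

\emph{Step 2: two candidates for $f$.}
The ring $R/(g)$ is regular outside finitely many maximal ideals. A coset of a
nonzero ideal of this ring contains elements with any prescribed signs. So we can
choose $w\in R$, congruent to $1$ modulo each of those maximal ideals, such that
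$\bar w$ is negative at exactly one real place. Let $y_1,\dots,y_n$ generate the ring
$R$, and for $\omega\in\{1,w\}$ put
\[
f_\omega=\omega^2+g+N\Bigl(1+\sum y_i^2\Bigr)^Ng^2 .
\]
The $y_i$ identify $\Hom(R,\R)$ with a closed algebraic subset of $\R^n$. Since
$\bar\omega\ne0$, the function $g$ has no zero on the closed subset where $\omega^2+g\le0$.
On that subset $(\omega^2+g)/g^2$ is therefore polynomially bounded
\cite[Prop.~2.6.2]{BCR}. So for a large integer $N$, both $f_\omega$ are positive on
$\Hom(R,\R)$, and hence totally positive in $K$ by Artin--Lang. Moreover,
\begin{equation}\label{E:reg}
f_\omega\notin\fm^2\quad\text{for every maximal ideal $\fm$ containing $g$.}
\end{equation}
Indeed, if $\omega\notin\fm$, then $f_\omega\notin\fm$. If $\omega\in\fm$, then $R/(g)$ is regular at
$\fm$, and $f_\omega\equiv g\not\equiv0\pmod{\fm^2}$.

We claim that $f_1$ or $f_w$ is as required. Suppose not. Then there are pure
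quaternions $x_1,x_w\in D$ with $x_\omega^2=-f_\omega$.

\emph{Step 3: global lattices.}
Let $\cD\subset D$ be the Azumaya $R$-algebra spanned by the standard basis. Let $P_\omega$
be the reflexive hull of the $R$-module $\cD+x_\omega\cD$. It is a right $\cD$-module, it is
stable under left multiplication by $x_\omega$, and it is projective over $R$ because $R$
is regular of dimension $2$. Over any local $R$-algebra it therefore becomes a free
$\cD$-module of rank one. In particular, $(P_\omega)_\fp=\beta_{\omega,\fp}\cD_\fp$ with
$\beta_{\omega,\fp}\in D^\times$, for each prime $\fp$ of height one. By unique factorization,
there is $n_\omega\in K^\times$ with the same valuation as $\Nrd\beta_{\omega,\fp}$ at every
such $\fp$.

Suppose that $\fp$ has height one and vanishes at a point of $J$. Then $\fp$ is the
kernel of the corresponding map $R\to\R$, so the norm form of $\cD$ is anisotropic
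over the residue field at $\fp$. Hence $\cD_\fp$ contains every element of $D$ whose
reduced norm lies in $R_\fp$. It follows that $x_\omega\in\cD_\fp$, that $(P_\omega)_\fp=\cD_\fp$,
and that $n_\omega$ is a unit at $\fp$. Thus $n_\omega$ has no zeros or poles on $J$, and so
\emph{its sign on $J$ is constant}.

This applies in particular to $\fp=(g)$. We obtain elements $\bar n_\omega\in\kappa^\times$ and
$\bar x_\omega\in\bar D:=\cD\otimes_R\kappa$, with $\bar x_\omega^2=-\bar\omega^2$. Put $j=\bar x_1$. By the
Skolem--Noether theorem, there is $\gamma\in\bar D^\times$ with
$\gamma^{-1}\bar x_w\gamma=\bar wj$. Set
\[
c=\bar n_1\,\bar n_w\,\bar w\,\Nrd\gamma\in\kappa^\times .
\]
At the real places of $\kappa$, the algebra $\bar D$ is definite, so $\Nrd\gamma>0$. The
element $\bar n_1\bar n_w$ has the same sign at all of these places, and their number
is even. Hence $c$ is negative at an odd number of real places. To contradict
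\eqref{E:rec}, it remains to show that $u(c)$ is even for every inert $u$.

\emph{Step 4: the inert places.}
Let $u$ be inert, with completed valuation ring $O_u$. Then $R$ maps to $O_u$. Let
$\fm\ni g$ be the preimage of the maximal ideal, let $\Rh$ be the completion of $R$ at
$\fm$, and put $R'=R_{(g)}\otimes_R\Rh$. The map $\Rh\to O_u$ extends to $R'\to\kappa_u$, and we
again use a bar for images. Since $R/\fm$ is finite, we can identify $\cD\otimes_R\Rh$
with $M_2(\Rh)$.

Write $P_\omega\otimes_R\Rh=\beta_\omega M_2(\Rh)$. From $(P_\omega)_{(g)}=\cD_{(g)}$ we get
$\beta_\omega\in\GL_2(R')$. A prime of height one in $\Rh$ lies over a prime of height at most
one in $R$, so $\det\beta_\omega$ and $n_\omega$ have the same valuation there. As $\Rh$ is normal,
their ratio is a unit of $\Rh$. Hence
\[
u(\det\bar\beta_\omega)=u(\bar n_\omega).
\]
The matrix $\beta_\omega^{-1}x_\omega\beta_\omega$ lies in $M_2(\Rh)$ and has determinant $f_\omega$. By
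\eqref{E:reg}, it is nonzero modulo $\fm$. So its image in $M_2(O_u)$ has nonzero
reduction. Thus Lemma \ref{L:latt} applies to $j$ and each of the pairs
$(\bar\beta_1,1)$ and $(\gamma^{-1}\bar\beta_w,\bar w)$. It gives
\[
u(\bar n_1)\equiv u(\bar n_w)-u(\Nrd\gamma)+u(\bar w)\pmod2,
\]
that is, $u(c)$ is even.
\end{proof}

\section{Local-global principles in Kronecker dimension two}\label{S:two}

In this section we assume that $\dim K=2$, that $\ell\ge3$, and that $G_1$ and $G_2$ have
the same isogeny classes of maximal $K$-tori. We let $D$ be the quaternion algebra
of Proposition \ref{P:quad}. A discrete valuation of a finite extension $M$ of $K$ is
\emph{divisorial} if its residue field is a global field. We use Kato's Hasse
principle in the following form.
\begin{enumerate}
\item[(K)] A class in $H^3(M,\Z/2)$ is zero if it vanishes over all real closures
of $M$ and over the completions of $M$ at all divisorial valuations.
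\end{enumerate}
In positive characteristic this is \cite[Th.~0.7]{Kato}. If $M=k(C)$ for a curve over
a number field, then \cite[Th.~0.8]{Kato} reduces it to the fields $k_v(C)$. For finite
$v$ one applies \cite[Prop.~5.2]{Kato}, and for archimedean $v$ the group
$H^3(k_v(C),\Z/2)$ is detected by orderings.

\begin{lem}\label{L:local}
Let $M/K$ be a finite extension such that $D$ splits over every real closure of $M$.
Then $D$ splits over $M_w$ for every divisorial valuation $w$ of $M$.
\end{lem}

\begin{proof}
First, $D$ splits over any nonarchimedean local field $F$ containing $K$ as a dense
subfield. Indeed, $q_F$ contains a hyperbolic plane. Approximating it by a plane
defined over $K$, we find $d\in K^\times\cap F^{\times2}$ such that $q$ is isotropic over
$K(\sqrt d)\subset F$, and Proposition \ref{P:quad}(1) applies.

Let $k\subset K$ be a global field, and let $C$ be the regular projective curve over $k$
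with function field $K$. Let $k'$ be a finite extension of a nonarchimedean
completion of $k$. All but countably many points of $C(k')$ lie over the generic
point of $C$, and so embed $K$ in $k'$. Taking for $F$ the closure of the image, we find:
\begin{equation}\label{E:points}
\text{the value of $D$ is trivial at all but countably many points of $C(k')$.}
\end{equation}

Suppose that the residue field $\kappa$ of $w|_K$ has the same characteristic as $K$. Take
$k=\Q$, or $k=\mathbb F_p(t)$ where $t$ lifts a separating element of $\kappa$. Then $w|_K$ is
given by a closed point $P\in C$ with separable residue field, so $C$ is smooth at $P$.
Write $D=(a,b\pi^e)$, where $a,b$ are units at $P$, $\pi$ is a uniformizer, and
$e\in\{0,1\}$. Let $u$ be a nonarchimedean place of $\kappa$. Near the point of $C(\kappa_u)$
given by $P$, the function $\pi$ is an analytic coordinate, and $a,b$ have constant
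square classes. So \eqref{E:points} shows that $(\bar a,\bar bc^e)$ splits over $\kappa_u$ for
every $c\in\kappa_u^\times$.

If $e=1$, then $\bar a$ is a square in every such $\kappa_u$, hence in $\kappa$, and $D$ splits over
the completion $K_w$. If $e=0$, then $(\bar a,\bar b)$ splits at all nonarchimedean places of
the residue field of $M_w$. It splits at the real places too. Indeed, each of them
lifts to an ordering of $M_w$ in which units have the signs of their residues, and
$a$ or $b$ is positive in this ordering by hypothesis. By the Hasse principle for
global fields and Hensel's lemma, $D$ splits over $M_w$. Note that in both cases $D$ is
unramified at $P$, and that this did not use the hypothesis on $M$.

Finally, suppose that $w$ has mixed characteristic. Let $k$ be the algebraic closure
of $\Q$ in $K$, and let $v=w|_k$. We have just seen that $D$ is unramified at every closed
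point of $C$, so $[D]\in\Br(C)$. By \eqref{E:points} and continuity, this class vanishes at
all closed points of $C_{k_v}$. By Lichtenbaum's duality theorem \cite{Li}, it is zero in
$\Br(C_{k_v})$. Since $\Spec M_w\to C$ factors through $C_{k_v}$, the algebra $D$ splits over
$M_w$.
\end{proof}

\begin{lem}\label{L:iso}
Let $[M:K]\le2$, and suppose that $D$ splits over every real closure of $M$. Then $q_M$
is isotropic.
\end{lem}

\begin{proof}
Let $F$ be a real closure or a divisorial completion of $M$. We claim that $F$ contains
a splitting field of $D$ of the form $K(\sqrt d)$. If $F$ is real closed and $D=(a,b)$, we
can take $d=a$ or $d=b$. If $F=M_w$, then $F$ splits $D$ by Lemma \ref{L:local}, and
$[F:K_w]\le2$. So $D\otimes_KK_w$ contains a pure quaternion whose square lies in
$K_w^\times\cap F^{\times2}$. Approximate it by a pure quaternion $x\in D$, and take $d=x^2$.
This proves the claim. By Proposition \ref{P:quad}(2), $q_F$ is split.

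The same proposition shows that $q$ splits over an extension of degree at most $2$, so
$C_0(q)$ has index at most $2$. Choose a ternary form $q_3$ over $K$ with the same signed
discriminant as $q$ and with $[C_0(q_3)]=[C_0(q)]$. By Merkurjev's theorem, the Witt class
of $\phi=q\perp-q_3$ lies in $I^3(K)$. Over each field $F$ as above, $C_0(q)$ splits, so both $q$
and $q_3$ are split, and $\phi_F$ is hyperbolic.

By (K), the Arason invariant of $\phi_M$ vanishes. Hence $\phi_M\in I^4(M)$, since
$I^3/I^4\simeq H^3(M,\Z/2)$. By Pfister's local-global principle, $\phi_M$ is torsion. The field
$M(\sqrt{-1})$ has cohomological $2$-dimension at most $3$, so $I^4(M(\sqrt{-1}))=0$, and this
implies that $I^4(M)$ is torsion-free \cite[\S35]{EKM}. Thus $q_M$ is Witt equivalent to a
ternary form. As $\dim q\ge7$, it is isotropic.
\end{proof}

\begin{prop}\label{P:two}
Under the assumptions of this section, $G_1$ and $G_2$ are split.
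\end{prop}

\begin{proof}
Suppose that $D$ is nonsplit over some real closure of $K$. By Proposition \ref{P:real},
there is a quadratic extension $M/K$ that has no orderings and does not split $D$. But
$q_M$ is isotropic by Lemma \ref{L:iso}, which contradicts Proposition \ref{P:quad}(1).
So Lemma \ref{L:iso} applies to $M=K$, and $q$ is isotropic. Proposition \ref{P:quad} with
$d=1$ now shows that $A$ and $q$ are split.
\end{proof}

\section{Proofs of Theorems \ref{T:main} and \ref{T:one}}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:one}]
The implication (1)$\Rightarrow$(2) is trivial. The implication (3)$\Rightarrow$(1) holds because
every $(E,\sigma)$ embeds in a split $(A,\tau)$. For (2)$\Rightarrow$(3), suppose that $A$ is not split,
and consider the covers \eqref{E:univ}.

Let $Q$ be the projective quadric $q=0$. Send a point $(x,\lambda)$ of $Y$ to $x$ together with its
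$\lambda$-eigenline, which is isotropic since $\lambda\ne0$. This identifies $Y$ with an open subset of
the vector bundle over $Q$ whose fiber at a line is the stabilizer of that line in
$\mathfrak{so}(q)$. So $K(Y)$ is purely transcendental over $K(Q)$. As $\dim Q\ge3$, the geometric
Picard group of $Q$ is generated by $\mathcal O(1)$, and so $\Br(K)\to\Br(K(Q))$ is injective.
Therefore $[A]$ is nonzero in $\Br(Y)$.

By Theorem \ref{T:Hilb}, there is $x\in U(K)$ such that $E_x$ is generic and the field $E_x$
does not split $A$. If the maximal torus $T(E_x)$ of $G_1$ were isogenous to a maximal torus
of $G_2$, then $E_x$ would embed in $A$ by Lemma \ref{L:rigid}, and would split it. So (2) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The ``if'' direction of both parts is contained in \cite[Remark 2.6 and Th.~1.4]{GR}.
Suppose that $G_1$ and $G_2$ have the same isogeny classes of maximal $K$-tori. For
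$\dim K=1$, the conclusion of (1) is \cite[Th.~1.4 and \S5]{GR}. For $\dim K=2$, it is
Proposition \ref{P:two}. For $\dim K\ge3$, Theorem \ref{T:one} shows that $G_2$ is split. Then
$G_1$ also contains a split maximal torus, and so it is split.

For (2) we argue as in \cite[\S6]{GR}. Suppose that a generic maximal torus of $G_1$ is
isomorphic to a maximal torus of $G_2$. By Lemma \ref{L:rigid}, their character lattices,
written in the standard coordinates, are proportional. For $G_1$ the lattice is $\Z^\ell$ in the
adjoint case and $\Z^\ell+\Z(\frac12,\dots,\frac12)$ otherwise. For $G_2$ it is $\Z^\ell$ in the simply
connected case, and otherwise it consists of the vectors in $\Z^\ell$ with even coordinate
sum. In these three lattices, the vectors on the coordinate axes generate subgroups of
index $1$, $2$ and $2^{\ell-1}$ respectively. Since $\ell\ge3$, both lattices must be $\Z^\ell$.
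\end{proof}

\section{Weak commensurability and the proof of Theorem \ref{T:WC}}\label{S:WC}

Here $K$ has characteristic zero. Following \cite{PR}, we call semisimple elements
$\gamma_i\in G_i(K)$ \emph{weakly commensurable} if $\chi_1(\gamma_1)=\chi_2(\gamma_2)\ne1$ for some characters
$\chi_i$ of maximal $K$-tori containing the $\gamma_i$. Two subgroups are weakly commensurable if
each semisimple element of infinite order in either one is weakly commensurable to such an
element of the other.

Say that an irreducible rational representation $\rho$ of $\Gal(K)$ \emph{occurs in} $G_i$ if it is
a constituent of $X(T)\otimes\Q$ for some maximal $K$-torus $T$ of $G_i$. The next lemma is a variant
of the isogeny theorem \cite[Th.~4.2]{PR}.

\begin{lem}\label{L:elt}
If $\rho$ occurs in $G_i$ but not in $G_{3-i}$, then there is a semisimple $\gamma\in G_i(K)$ of infinite
order, no positive power of which is weakly commensurable to an element of $G_{3-i}(K)$.
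\end{lem}

\begin{proof}
The group $G_i$ contains a $K$-torus $T_0$ with $X(T_0)\otimes\Q\simeq\rho$. The group $T_0(K)$ is
infinite. Its torsion is finite, because the splitting field of $T_0$ contains only finitely
many roots of unity. Choose $\gamma\in T_0(K)$ of infinite order. As $\rho$ is irreducible, each
positive power $\gamma^n$ generates a Zariski-dense subgroup of $T_0$. In particular, every torus
containing $\gamma^n$ contains $T_0$.

Suppose that $\chi(\gamma^n)=\chi'(\gamma')\ne1$, where $\gamma'\in T'(K)$ for a maximal $K$-torus $T'$ of
$G_{3-i}$. Let $H\subset T_0\times T'$ be the identity component of the Zariski closure of the group
generated by $(\gamma^n,\gamma')$. It surjects onto $T_0$, so $\rho$ embeds in $X(H)\otimes\Q$. The restrictions
of $\chi$ and $\chi'$ to $H$ are equal and nonzero. So the image of $X(T')\otimes\Q$ in $X(H)\otimes\Q$ meets $\rho$
nontrivially, and hence contains it. Thus $\rho$ occurs in $G_{3-i}$, a contradiction.
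\end{proof}

\begin{prop}\label{P:occur}
Assume that $\dim K\ge3$ and $\ell\ge3$. If the same irreducible representations occur in $G_1$
and $G_2$, then both groups are split.
\end{prop}

\begin{proof}
The representation attached to a generic maximal torus is irreducible of dimension $\ell$. So
condition (2) of Theorem \ref{T:one} holds, and $G_2$ is split.

Next we show that $C_0(q)$ is split. Let $U$ be the space of separable even monic polynomials of
degree $2\ell$. Let $Y=Y'\subset\A^\ell$ be its $W_\ell$-cover, given by
$(\lambda_i)\mapsto\prod(t^2-\lambda_i^2)$. If $[C_0(q)]\ne0$, then this class is nonzero on $Y$, since $Y$ has a
rational point. Theorem \ref{T:Hilb} gives a polynomial $P$ such that $E=K[t]/(P)$ is generic and
the splitting field $L$ of $P$ does not split $C_0(q)$. But $X(E)$ occurs in the split group $G_2$,
and hence in $G_1$. So $G_1$ has a maximal torus that splits over $L$. Then $L$ splits $q$ and
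$C_0(q)$, a contradiction.

Let $m$ be the odd one of the numbers $\ell-1$ and $\ell$. Choose a cyclic extension $F/K$ of degree
$m$, for example inside a cyclotomic extension. Let $\rho=\Q(\zeta_m)$, with a generator of
$\Gal(F/K)$ acting as multiplication by $\zeta_m$. Since
$\mathrm R_{F/K}(\GL_1)\subset\GL_m\subset\Sp_{2\ell}$, the representation $\rho$ occurs in $G_2$, and hence in $G_1$.
So there are a maximal torus $T(E)\subset\SO(q)$ and an equivariant surjection $X(E)\to\rho$.

Some basis vector, say $e_1$, has nonzero image $y\in\rho$. The orbit of $y$ has $m$ elements, and it
does not contain $-y$ because $m$ is odd. Therefore the orbit of $e_1$ has at least $m$ elements
and contains no pair of opposite weights. The corresponding weight spaces span a totally
isotropic subspace of $V$ defined over $K$, of dimension at least $\ell-1$. So $q$ is the sum of a
hyperbolic form and a ternary form. The even Clifford algebra of the latter is split, so it is
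isotropic. Hence $q$ is split.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:WC}]
Suppose first that the groups are not both split. By Proposition \ref{P:occur}, there is an
element $\gamma\in G_i(K)$ as in Lemma \ref{L:elt}, for some $i$. Let $R_0$ be generated by the
entries of $\gamma^{\pm1}$. Then $\Gamma_i$ contains a positive power of $\gamma$, so $\Gamma_1$ and $\Gamma_2$ are not
weakly commensurable.

Now suppose that both groups are split. For $1\le m\le\ell$, let $H=\Spin_{2m+1}$ if $i=1$ and
$H=\Sp_{2m}$ if $i=2$, and let $H\to G_i$ be the standard homomorphism. The cocharacters
$2e_1^\vee,\dots,2e_m^\vee$ define a $W_m$-equivariant map from $(\GL_1)^m$ to a split maximal torus
$T_H$ of $H$. The quotient $(\GL_1)^m/W_m$ is the affine space of polynomials
$P=\prod_{j=1}^m(t-\mu_j)(t-\mu_j^{-1})$. Composing with Steinberg's cross-section
$T_H/W_m\to H$ \cite[Th.~1.4]{St}, we obtain a $K$-morphism
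\[
\Psi_{i,m}\colon\A^m\longrightarrow G_i .
\]
If the $2m$ numbers $\mu_j^{\pm2}$ are distinct, the corresponding point of $T_H$ is regular. In that
case $\Psi_{i,m}(P)$ is semisimple, and the character $2e_1$ of a maximal torus containing it takes
the value $\mu_1^4$ on it. Let $R_0$ be generated by the coefficients of the entries of all the
$\Psi_{i,m}$ and of their matrix inverses. Then $\Psi_{i,m}(R^m)\subset G_i(R)$.

Let $\gamma\in\Gamma_i$ be semisimple of infinite order. Passing to a power, we assume that
$\gamma\in G_i(R)$. Choose a maximal $K$-torus containing $\gamma$. The characters $2e_j$ lie in the root
lattice and span a subgroup of finite index, so one of them takes a value $\mu_0$ at $\gamma$ that is
not a root of unity. The values of the roots are ratios of eigenvalues of $\gamma$. Hence $\mu_0^{\pm1}$
are integral over $R$.

Among the positive powers $\mu_1$ of $\mu_0$, choose one for which the set of Galois conjugates of
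$\mu_1$ and $\mu_1^{-1}$ is smallest. Write this set as $\{\mu_1^{\pm1},\dots,\mu_m^{\pm1}\}$, with $2m\le2\ell$
distinct elements. By minimality, their squares are distinct. The polynomial $P$ with these
roots has coefficients in $R$, because $R$ is integrally closed in $K$. So
$\gamma'=\Psi_{3-i,m}(P)$ is a semisimple element of $G_{3-i}(R)$, and $\mu_1^4$ is a character value of
both $\gamma$ and $\gamma'$. As $\mu_1$ is not a root of unity, $\gamma'$ has infinite order and $\gamma$ is weakly
commensurable to every positive power of $\gamma'$. One of these powers lies in $\Gamma_{3-i}$.
\end{proof}

\section{Proof of Corollary \ref{C:genus}}

View $D$ as an affine space over $K$, and let $U$ be the open set of elements with separable
reduced characteristic polynomial. Let $Y\to U$ parametrize the roots of this polynomial, and
let $Y'\to U$ parametrize their orderings. As in \S\ref{S:tori}, the variety $Y'$ is geometrically
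connected. As in \S\ref{S:proof}, passing to eigenlines identifies $Y$ with an open subset of a
vector bundle over the Severi--Brauer variety of $D$. By Amitsur's theorem \cite{Ami}, the
kernel of $\Br(K)\to\Br(K(Y))$ is therefore generated by $[D]$.

If $[D']$ is not a multiple of $[D]$, then Theorem \ref{T:Hilb} gives $x\in U(K)$ such that the
maximal subfield $K(x)$ of $D$ does not split $D'$. This proves the first assertion. The second
follows because the class of a quaternion division algebra has order $2$. \qed

\end{document}
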